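\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Client-Waiter Degree Game and a Local Lemma for Waiter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Client-Waiter (or Chooser-Picker) game, Waiter repeatedly offers two free elements of a board, Client keeps one of them, and Waiter gets the other. We solve the degree game under these rules, up to a constant factor in the error term. On every $d$-regular graph, however many vertices it has, the maximum degree of Client's graph under perfect play is $\frac d2+\Theta(\sqrt d)$. We also prove the exponential form of Beck's Neighborhood Conjecture for Client-Waiter games: Waiter can claim an element of every edge of a $k$-uniform hypergraph of maximum degree at most $2^{k/3}/(2k^{7/6})$. For almost disjoint hypergraphs we show that the critical maximum degree is $(2+o(1))^k$.
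\end{abstract}

\section{Introduction}\label{sec:intro}

A positional game is played on a finite set $X$, called the board, with a family $\F$ of winning sets. Many results on such games are deterministic counterparts of probabilistic arguments (see the monographs \cite{BeckBook,HKSS}). The first of these was the theorem of Erd\H{o}s and Selfridge \cite{ES}, which corresponds to the union bound. Finding a counterpart of the Lov\'asz Local Lemma \cite{EL}, that is, a winning criterion which does not depend on the size of the board, has proved much harder.

In a \textbf{Maker-Breaker} game the players take turns claiming elements, and Maker tries to occupy a winning set. Beck \cite{BeckBook} posed two problems about local criteria for these games. The first concerns the \textit{degree game}, played on the edges of a $d$-regular graph. A pairing gives Breaker $\lfloor d/4\rfloor$ edges at every vertex, and the problem is whether he can get close to $d/2$. Gy\H{o}rffy \cite{Gy1} improved on the pairing for special graphs, and Chen, Chen and Yang \cite{CCY} recently obtained $(1-o(1))d/3$ for all graphs. The second problem is the \textit{Neighborhood Conjecture}. Its exponential form asserts that, for some $c>1$, Breaker wins on every $k$-uniform hypergraph of maximum degree at most $c^k$. A pairing works up to degree $k/2$, while Maker can win with degree $O(2^k/k)$ \cite{Gebauer,GST}. Beck also singled out the case of \textit{almost disjoint} hypergraphs, in which two edges share at most one element.

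This paper treats both problems for \textbf{Client-Waiter} games, which Beck \cite{BeckSecond} introduced under the name Chooser-Picker. In each round Waiter offers two free elements. Client claims one of them, and the other goes to Waiter. If a single element is left at the end, Waiter receives it (our results do not depend on this convention). Client wins if he occupies a winning set, so Waiter has the role of Breaker.

Waiter was once conjectured to win whenever Breaker does (see \cite{CMP}). Knox \cite{Knox} disproved this, so criteria for Waiter need their own proofs. Bednarska-Bzd\k{e}ga \cite{BB} proved that the Erd\H{o}s-Selfridge criterion holds for Waiter, but this criterion counts all the winning sets. The Client-Waiter degree game on regular graphs was recently taken up by Gy\H{o}rffy \cite{Gy2}. We know of no earlier result giving Waiter $(1-o(1))d/2$ edges at each vertex of every $d$-regular graph, nor of a general degree condition for his win which is superlinear in $k$.

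Write $d_C(v)$ and $d_W(v)$ for the degrees of $v$ in Client's and Waiter's graphs. In Section \ref{sec:degree} we prove the following two theorems.

\begin{theorem}[Upper Bound]\label{thm:upper}
There is an absolute constant $K$ with the following property. Playing on the edges of any graph of maximum degree at most $d$, Waiter can ensure that at the end of the game $|d_C(v)-d_W(v)|\le K\sqrt d$ for every vertex $v$.
\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
Playing on the edges of any $d$-regular graph with $d\ge2$, Client can ensure that at the end of the game $d_C(v)-d_W(v)\ge \frac{\sqrt d}{28}-1$ for some vertex $v$.
\end{theorem}

Thus on every $d$-regular graph the maximum degree of Client's graph under perfect play is $\frac d2+\Theta(\sqrt d)$. This is smaller than what random play gives. Already on $K_n$, random play deviates from $n/2$ by $\Theta(\sqrt{n\ln n})$, and so does the bound of Alon, Krivelevich, Spencer and Szab\'o \cite{AKSS} for the alternating game. Theorem \ref{thm:upper} also gives Waiter $\frac d2-O(\sqrt d)$ edges at every vertex of a graph of \emph{minimum} degree $d$. To see this, split each vertex into one vertex of degree $d$ and several of degree one.

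In Section \ref{sec:local} we turn to hypergraphs.

\begin{theorem}\label{thm:general}
Waiter wins the Client-Waiter game on every $k$-uniform hypergraph of maximum degree at most $2^{k/3}/(2k^{7/6})$.
\end{theorem}

When the edges have small intersections, we obtain the optimal base of the exponent.

\begin{theorem}\label{thm:sparse}
For every $\varepsilon\in(0,1)$ there are $\delta>0$ and $k_0$ such that the following holds for $k\ge k_0$. If $\F$ is a $k$-uniform hypergraph of maximum degree at most $(2-\varepsilon)^k$, and any two of its edges share at most $\delta k$ elements, then Waiter wins the Client-Waiter game on $\F$.
\end{theorem}

\begin{proposition}\label{prop:sharp}
For every $k\ge2$ there is an almost disjoint $k$-uniform hypergraph of maximum degree at most $k2^{k+5}$ on which Client wins.
\end{proposition}

Our starting point is the Advantage Process of Krivelevich and Trumer \cite{KT}. They study the game on $K_n$ in which Waiter wants to \emph{create} an imbalance, and show that he can force one of order $\sqrt{n\ln n}$. Their Waiter offers two edges $uv,uv'$ such that $v$ and $v'$ have the same advantage $d_C-d_W$. The advantage of $u$ does not move, and Client's choice only decides which of $v,v'$ goes up and which goes down. Hence the advantages spread exactly as random walks would, whatever Client does.

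We use the same kind of offer to \emph{limit} the imbalance. On a general board, two vertices with equal advantage are no longer interchangeable. Waiter therefore looks for two nearby elements which have almost the same effect on a potential function. Pairs of nearly equal weight also underlie the global criteria in \cite{CMP,BB}. To remove the dependence on the size of the board, we take Shearer's polynomial \cite{Shearer} as the potential. Harvey, Srivastava and Vondr\'ak \cite{HSV} used this polynomial in a similar way to derandomize the Local Lemma, in a setting with no opponent.

\section{Preliminaries}\label{sec:prelim}

We write $N(v)$ for the neighborhood of a vertex and $N[v]=N(v)\cup\{v\}$. The maximum degree of a hypergraph is the largest number of edges containing one element. All boards are finite.

Let $\Gamma$ be a graph on a finite set $I$, and let $p\in[0,\infty)^I$. For $S\subseteq I$ define
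\[
Z_S(p)=\sum_{\substack{J\subseteq S\\ J\text{ independent in }\Gamma}}(-1)^{|J|}\prod_{i\in J}p_i .
\]
For $i\in S$ we have
\begin{equation}\label{eq:rec}
Z_S(p)=Z_{S\setminus\{i\}}(p)-p_iZ_{S\setminus N[i]}(p).
\end{equation}
We call $p$ \textit{safe} if $Z_S(p)>0$ for all $S\subseteq I$. In this case the \textit{price} of $i$ is the positive number $y_i=Z_{I\setminus N[i]}(p)$. The following facts are essentially known \cite{Shearer,SS,HSV}, and we include their short proof.

\begin{lemma}\label{lem:safe}
Let $\Gamma$ have maximum degree at most $\Delta$, where $\Delta\ge1$.
\begin{itemize}
\item[(a)] If $p_i\le\frac1{4\Delta}$ for all $i$, then $p$ is safe.
\item[(b)] If $p$ is safe, then $p_i<1$ for all $i$.
\item[(c)] Let $p$ be safe, with prices $y_i$. Suppose that $p'\ge0$ differs from $p$ only on a clique of $\Gamma$, and that $\sum_i y_i(p'_i-p_i)\le0$. Then $p'$ is safe.
\item[(d)] If $p$ is safe and $0\le p'\le p$, then $p'$ is safe.
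\end{itemize}
\end{lemma}

\begin{proof}
For (a), we show by induction on $|S|$ that $Z_S\ge(1-\frac1{2\Delta})Z_{S\setminus\{i\}}>0$ for every $i\in S$. Removing the neighbors of $i$ one at a time and using the induction hypothesis gives $Z_{S\setminus\{i\}}\ge\frac12Z_{S\setminus N[i]}$. Then \eqref{eq:rec} yields $Z_S\ge(1-2p_i)Z_{S\setminus\{i\}}$, as needed. Part (b) holds because $Z_{\{i\}}=1-p_i$.

For (c), an independent set contains at most one vertex of the clique. Thus $Z_I$ is an affine function of the coordinates in the clique, and the coefficient of $p_i$ is $-y_i$. It follows that $Z_I\ge Z_I(p)>0$ along the segment from $p$ to $p'$. Suppose that some point of this segment is not safe, and take the first such point. By continuity, all the $Z_S$ are non-negative there. By \eqref{eq:rec}, $Z_S$ then does not increase when an element is added to $S$. Hence $Z_S\ge Z_I>0$ for all $S$, a contradiction. Part (d) follows from (c) by changing one coordinate at a time.
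\end{proof}

Note that the clique in (c) may be chosen after looking at the current position.

\section{Degree Game}\label{sec:degree}

Following \cite{KT}, we call $A(v)=d_C(v)-d_W(v)$ the \textit{advantage} at $v$. When Waiter offers $uv$ and $uv'$, we call $u$ the \textit{center} of the offer and $v,v'$ its \textit{leaves}. The advantage of the center is unchanged. One leaf gains $1$ and the other loses $1$.

\subsection{Upper Bound}

Waiter plays in stages, each of which halves the maximum degree of the graph of free edges. As in Spencer's iterated partial coloring \cite{Spencer}, the errors of the stages form a geometric series. One stage is described by the next lemma.

\begin{lemma}\label{lem:stage}
There is a constant $d_0$ such that the following holds for every real $d\ge d_0$. Let $G$ have maximum degree at most $d$, and let $L=\lceil26\sqrt d\rceil$. Playing on $E(G)$, Waiter can reach a position in which $|A(v)|\le2L$ for all $v$, and the free edges form a graph of maximum degree at most $d/2$.
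\end{lemma}

\subsubsection{The process}

Call a vertex $v$ \textit{full} if $|A(v)|=L$. Waiter goes through the vertices of $G$ in an arbitrary order. During the turn of $u$, let $S$ be the current set of vertices $v$ such that $v$ is not full, and the edge $uv$ is free and has not been set aside.
\begin{itemize}
\item As long as $|S|>L$, Waiter offers $uv$ and $uv'$ for two vertices $v,v'\in S$, whose choice is described below. This removes exactly $v$ and $v'$ from $S$.
\item Once $|S|\le L$, he \textit{sets aside} all edges $uv$ with $v\in S$ and orients them away from $u$. This ends the turn of $u$.
\end{itemize}
A full vertex is never a leaf. Therefore it remains full, and $|A(v)|\le L$ throughout the process. The main point is that the full vertices can be kept sparse in every neighborhood.

\begin{claim}\label{clm:full}
Waiter can choose the leaves so that, at the end of the process, every vertex has fewer than $3d/8$ full neighbors.
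\end{claim}

\begin{proof}
Let $\Gamma$ be the graph on $V(G)$ in which two vertices are adjacent if their distance in $G$ is at most $4$. Its maximum degree is at most $2d^4$. In the rest of the proof, $N(\cdot)$ refers to $G$. Waiter keeps a counter $\tau_w$ for each vertex $w$, initially $0$, and defines
\[
p_w=\exp\Bigl(\sum_{v\in N(w)}\frac{A(v)^2}{L^2}-\tau_w-\frac d4\Bigr).
\]
Initially $p_w=e^{-d/4}\le1/(8d^4)$, so $p$ is safe by Lemma \ref{lem:safe}(a). We show that Waiter can keep it safe.

Consider a round in the turn of $u$, and let $r=|S|>L$. With $y$ denoting the current prices, put
\[
T_v=\sum_{w\in N(v)}y_wp_w,\qquad g_v=\frac{2A(v)T_v}{L^2},\qquad \Theta=\sum_{v\in S}T_v .
\]
More than $r/2$ vertices $v\in S$ satisfy $T_v\le2\Theta/r$, and for each of them $|g_v|\le4\Theta/(Lr)$. When these values $g_v$ are sorted, there are at least $r/4$ gaps between consecutive ones. Hence there are distinct $v,v'\in S$ with
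\begin{equation}\label{eq:gap}
|g_v-g_{v'}|\le\frac{32\,\Theta}{Lr^2}.
\end{equation}
Waiter offers $uv$ and $uv'$. Writing $n_w=|N(w)\cap\{v,v'\}|$, he increases each counter $\tau_w$ by
\[
\delta_w=\frac{18\,n_w}{L^2}+\frac{64\,|N(w)\cap S|}{Lr^2},
\]
where $S$ is taken before the round.

After Client's choice, $A(v)$ increases by $\sigma$ and $A(v')$ decreases by $\sigma$, for some $\sigma\in\{-1,1\}$. The new value of $p_w$ is $p'_w=p_we^{x_w-\delta_w}$, where
\[
x_w=\mathbf 1_{w\in N(v)}\frac{2\sigma A(v)+1}{L^2}+\mathbf 1_{w\in N(v')}\frac{-2\sigma A(v')+1}{L^2}
\]
and the advantages are those before the round. Since $v$ and $v'$ were not full, $|x_w|\le2n_w/L$, and so $x_w^2\le8n_w/L^2$. Also $\delta_w\le100/L^2$. For $|x|\le\frac14$ and $0\le\delta\le\frac14$ we have $e^{x-\delta}-1\le x+x^2-\frac\delta2$. Therefore
\begin{align*}
\sum_wy_w(p'_w-p_w)&\le\sum_wy_wp_w\Bigl(x_w+x_w^2-\frac{\delta_w}2\Bigr)\\
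&\le\sigma(g_v-g_{v'})+(1+8-9)\frac{T_v+T_{v'}}{L^2}-\frac{32\,\Theta}{Lr^2}\le0,
\end{align*}
by \eqref{eq:gap}. The coordinates that changed belong to vertices within distance $2$ of $u$, and these form a clique of $\Gamma$. By Lemma \ref{lem:safe}(c), $p'$ is safe.

It remains to bound the counters. Each $v\in N(w)$ is a leaf at most $d$ times, so the first term of $\delta_w$ contributes at most $18d^2/L^2$ in total. For the second term, fix $v\in N(w)$ and $u\in N(v)$. In the rounds of the turn of $u$, the values of $r$ are distinct and larger than $L$. Thus this pair $v,u$ contributes at most $\sum_{r>L}64/(Lr^2)\le64/L^2$. Altogether $\tau_w\le82d^2/L^2\le d/8$. By Lemma \ref{lem:safe}(b) we have $p_w<1$, and therefore
\[
\sum_{v\in N(w)}\frac{A(v)^2}{L^2}<\frac d4+\frac d8 .
\]
Every full neighbor of $w$ contributes $1$ to this sum.
\end{proof}

\subsubsection{Completing the strategy}

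\begin{proof}[Proof of Lemma \ref{lem:stage}]
Waiter runs the process as in Claim \ref{clm:full}. Suppose that an edge $uv$ was neither offered nor set aside. Then $v$ was full in the turn of $u$, and $u$ was full in the turn of $v$. So every vertex lies in fewer than $3d/8$ such edges.

The edges that were set aside form an oriented graph with out-degrees at most $L$. At each vertex, Waiter groups the incoming edges into pairs, leaving out at most one, and offers these pairs. The advantage of a vertex is now affected only by its outgoing edges, so it changes by at most $L$. This gives $|A(v)|\le2L$. The number of edges still free at a vertex is at most $3d/8+L+1\le d/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume that $d\ge1$ and $d_0\ge4$. For $i=0,1,\dots$, as long as $d/2^i\ge d_0$, Waiter applies Lemma \ref{lem:stage} with parameter $d/2^i$ to the graph of free edges. In each application he counts only the advantage gained during that stage. Afterwards fewer than $d_0$ edges are free at each vertex, and he plays arbitrarily. At the end of the game,
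\[
|A(v)|\le\sum_{i\ge0}53\sqrt{d/2^i}+d_0\le181\sqrt d+d_0 . \qedhere
\]
\end{proof}

\subsection{Lower Bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The game is finite and has perfect information. So it suffices to show that against each deterministic strategy of Waiter, some sequence of choices achieves Client's goal. Let the graph have $n$ vertices, and let Client choose by independent fair coins. We consider the advantages after the last offer. A leftover edge changes each of them by at most $1$.

If exactly one of the two offered edges contains $v$, then $A(v)$ makes a fair $\pm1$ step. Otherwise it does not change. In each round at least two vertices make a step, and there are $\lfloor nd/4\rfloor\ge nd/8$ rounds. Hence
\[
\sum_v\E A(v)^2\ge\frac{nd}4 .
\]
Each vertex makes at most $d$ steps. Let $r$ be $d$ minus the number of steps that $v$ has made so far. In a step of $v$, the quantity $A(v)^4+6rA(v)^2+3r^2$ decreases by $2$ in expectation. Consequently $\E A(v)^4\le3d^2$. By H\"older's inequality,
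\[
\sum_v\E|A(v)|\ge\frac{\bigl(\sum_v\E A(v)^2\bigr)^{3/2}}{\bigl(\sum_v\E A(v)^4\bigr)^{1/2}}\ge\frac{n\sqrt d}{14}.
\]
Since $\sum_vA(v)=0$, the positive parts of the advantages have expected sum at least $n\sqrt d/28$. So in some outcome there is a vertex with $A(v)\ge\sqrt d/28$.
\end{proof}

\section{Local Criteria}\label{sec:local}

\subsection{A General Framework}

We first prove a criterion from which Theorems \ref{thm:general} and \ref{thm:sparse} will both follow. Define
\[
\pi_0=1,\qquad \pi_j=\prod_{i=1}^j\frac{i}{2i-1}\quad(j\ge1).
\]
Then $\pi_1=1$ and $\pi_{j-1}/\pi_j=2-\frac1j$. For $j\ge1$ we have $\pi_j\le(2/3)^{j-1}$, and also $\pi_j=2^j/\binom{2j}{j}\le2\sqrt j\,2^{-j}$.

Fix positive integers $m$ and $h$, and a finite family of \textit{targets}. Each target is a collection of $m$ pairwise disjoint subsets of the board, called its \textit{blocks}. The elements of a target are the elements of its blocks. A target is \textit{completed} if Client owns at least $h$ elements in each of its blocks, while Waiter owns none of its elements.

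Two elements are \textit{close} if they lie in intersecting blocks. These blocks may be equal, or may belong to different targets. Let $\Gamma$ be the graph in which two distinct targets are adjacent if an element of one is close to an element of the other.

Finally, we allow any free elements to be \textit{frozen} between rounds. Frozen elements stay frozen and may not be offered. An element which is free and not frozen is \textit{available}.

\begin{theorem}\label{thm:frame}
Suppose that $\Gamma$ has maximum degree at most $\Delta$, where $\Delta\ge1$ and $4\Delta\pi_h^m\le1$. Then Waiter can play until fewer than two elements are available, without any target ever being completed. Moreover, if nothing is frozen and every block has at least $h$ elements, then he claims an element of every target.
\end{theorem}

\begin{proof}
For a block $B$, let $j(B)$ be the number of further elements Client needs in order to own at least $h$ elements of $B$. Call a target \textit{alive} if Waiter owns none of its elements, and each of its blocks $B$ contains at least $j(B)$ available elements. A target which is not alive cannot become alive again. Put
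\[
p_T=\prod_{B\in T}\pi_{j(B)}\quad\text{if $T$ is alive},\qquad p_T=0\quad\text{otherwise}.
\]
Initially $p$ is safe by Lemma \ref{lem:safe}(a). Freezing preserves safety by Lemma \ref{lem:safe}(d).

As long as $p$ is safe, we have $p_T<1$ for all $T$. Hence every alive target has a block with $j(B)\ge2$, and we call such blocks of alive targets \textit{active}. In particular no target is completed, and none is alive when fewer than two elements are available. If nothing is frozen and all blocks have at least $h$ elements, then a target stops being alive only when Waiter claims one of its elements. So both assertions follow once we show that Waiter can keep $p$ safe.

If no target is alive, any offer will do. Otherwise, let $y$ be the current prices. For an available element $z$ define
\[
w(z)=\sum_{(T,B)}y_Tp_T,\qquad s(z)=\sum_{(T,B)}\frac{y_Tp_T}{j(B)},
\]
where both sums run over the alive targets $T$ and their active blocks $B$ that contain $z$. Associate with $z$ the closed interval $[w(z)-s(z),\,w(z)]$.

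Let $x$ be an available element maximizing $w$. Let $U$ be the set of available elements lying in an active block that contains $x$. Then $w(x)>0$ and $|U|\ge2$. Every active block $B$ has at least $j(B)$ available elements, so
\[
\sum_{z\in U}s(z)\ge w(x).
\]
Thus the intervals of the elements of $U$ lie in $[0,w(x)]$ and have total length at least $w(x)$. As they are closed and there are at least two of them, they cannot be pairwise disjoint. Waiter offers two elements of $U$ whose intervals intersect.

Suppose that Client takes $z$ and Waiter takes $z'$. All targets containing $z'$ stop being alive, which lowers $\sum_Ty_Tp_T$ by at least $w(z')$. (The prices in this sum are those from before the round.) If $z$ lies in an active block $B$ of $T$, then $p_T$ is multiplied by at most $2-1/j(B)$. No other coordinate increases, since $\pi_0=\pi_1$. So the sum changes by at most
\[
w(z)-s(z)-w(z'),
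\]
which is non-positive because the two intervals intersect. The elements $z$ and $z'$ lie in blocks containing $x$, and so they are close. Therefore the targets containing $z$ or $z'$ form a clique of $\Gamma$, and Lemma \ref{lem:safe}(c) shows that $p$ remains safe.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $D\ge1$ be the maximum degree. Take $m=1$ and $h=k$, and let the targets be the edges. Every edge meets at most $kD$ edges, itself included. Two edges are adjacent in $\Gamma$ only if they are joined by a walk of length three through intersecting edges. So we may take $\Delta=(kD)^3$, and then
\[
4\Delta\pi_k\le8k^{7/2}D^32^{-k}\le1 .
\]
By Theorem \ref{thm:frame}, Waiter claims an element of every edge.
\end{proof}

\subsection{Small Intersections}

In the last proof, the cube in $\Delta$ was the cost of letting Waiter choose his pairs adaptively. We now share this cost among many edges, by taking a whole cluster of edges as one target. Edges that come near completion are frozen and dealt with later. This two-phase scheme goes back to Beck \cite{BeckLLL,BeckBook}.

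\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Choose an integer $t\ge2$ so large that
\begin{equation}\label{eq:t}
(2-\varepsilon)^{t^2+t+2}<2^{t^2-1}\qquad\text{and}\qquad 9t^3(2/3)^t\le\tfrac13 .
\end{equation}
Put
\[
m=t^2,\qquad\delta=\frac1{m(m+3t)},\qquad\ell=\lfloor\delta k\rfloor,\qquad h=k-(m+3t)\ell,
\]
and let $D=(2-\varepsilon)^k$. For large $k$ we have $\ell\ge1$. Any two edges share at most $\ell$ elements, and $mh\ge(m-1)k$.

A set of edges is \textit{connected} if it induces a connected subgraph of the intersection graph of $\F$. A \textit{cluster} is a set of $m$ edges contained in a connected set of at most $m+t$ edges. Each cluster defines a target. Its blocks are obtained by removing from each of the $m$ edges the elements it shares with the other $m-1$.

Every edge meets at most $kD$ edges. Hence an element lies in $O_t((kD)^{m+t})$ targets, and is close to at most $(kD)^2$ elements. A target has at most $mk$ elements, so $\Gamma$ has maximum degree at most some $\Delta=O_t(k(kD)^{m+t+2})$. On the other hand, $\pi_h^m\le(2\sqrt k)^m2^{-(m-1)k}$. The first inequality in \eqref{eq:t} now gives $4\Delta\pi_h^m\le1$ for large $k$.

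\medskip\noindent\textbf{Phase 1.} Waiter follows Theorem \ref{thm:frame} with the following freezing rule. An edge becomes \textit{dangerous} when Client owns $k-3t\ell$ of its elements and Waiter owns none. At that moment its remaining $3t\ell$ elements are frozen. The phase ends when at most one element is available.

If all the edges of a cluster were dangerous, Client would own at least $k-3t\ell-m\ell=h$ elements in each block of its target, and Waiter would own none. So no cluster consists of dangerous edges.

Call an edge \textit{surviving} if Waiter owns none of its elements at the end of Phase 1. Every surviving edge has at least $3t\ell$ frozen elements. This is clear for dangerous edges. Any other surviving edge has more than $3t\ell$ free elements, and at most one of them is available.

\medskip\noindent\textbf{Grouping.} We partition the dangerous edges into groups, which are built one after another. A group starts with any unused dangerous edge, and grows as long as one of the following steps is possible:
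\begin{itemize}
\item[(i)] Add an unused dangerous edge which meets an edge of the group.
\item[(ii)] Find an edge $F\in\F$ which meets an edge of the group and at least $t$ unused dangerous edges, and add $t$ of the latter, one by one.
\end{itemize}
Every group has fewer than $m$ edges. Otherwise, consider the moment at which it has exactly $m$. By then step (ii) has been started at most $t$ times, and the group together with the edges $F$ from these steps is connected. So the group would be a cluster of dangerous edges.

Let $X_i$ be the set of frozen elements in the edges of the $i$-th group. By (i) these sets are disjoint. They cover all the frozen elements, and $|X_i|\le3t^3\ell$. Given a surviving edge $F$, let $i$ be the least index with $F\cap X_i\ne\emptyset$, and call $F\cap X_i$ the \textit{trace} of $F$. When the $i$-th group was finished, step (ii) was impossible. So $F$ meets fewer than $t$ edges of later groups. If $F$ is itself dangerous, then it belongs to the $i$-th group by (i). In either case at most $t\ell$ frozen elements of $F$ lie outside $X_i$, and the trace has at least $2t\ell$ elements.

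Any $\ell+1$ elements lie in at most one edge. Hence the number of traces in $X_i$ is at most
\[
\binom{3t^3\ell}{\ell+1}\le(3et^3)^{\ell+1}\le(9t^3)^{2\ell}.
\]

\medskip\noindent\textbf{Phase 2.} Waiter unfreezes all elements and applies Theorem \ref{thm:frame} afresh to the board of free elements. This time the targets are the traces, each forming a single block, and Client needs $2t\ell$ elements of a block. Adjacent targets lie in the same $X_i$, so the maximum degree of the new graph $\Gamma$ is at most $(9t^3)^{2\ell}$. By the second inequality in \eqref{eq:t},
\[
4(9t^3)^{2\ell}\pi_{2t\ell}\le6\bigl(9t^3(2/3)^t\bigr)^{2\ell}\le1 .
\]
Waiter therefore claims an element of every trace, and with it an element of every edge of $\F$.
\end{proof}

We end the section by showing that the base $2$ cannot be increased. The argument is a standard deletion argument, in the spirit of \cite{EL}.

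\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $n$ be a large even integer. Choose each $k$-subset of $[n]$ independently, with the probability that makes the expected number of edges $2^{k+4}n$. The expected degree is then $D_0=k2^{k+4}$.

A fixed set of $n/2$ elements contains $(16-o(1))n$ edges on average. By Chernoff's bound, it contains at most $n$ edges with probability at most $e^{-6n}$. So with probability $1-o(1)$, every such set contains more than $n$ edges.

Delete every edge that shares at least two elements with another edge, and every edge that contains an element of degree larger than $2D_0$. The expected number of edges of the first kind is $O_k(1)$. By Chernoff's bound, the expected number of the second kind is at most $D_0e^{-D_0/3}n\le n/100$. Thus in some outcome fewer than $n$ edges are deleted, and every set of $n/2$ elements still contains an edge. The resulting hypergraph is almost disjoint and has maximum degree at most $k2^{k+5}$. Client ends the game with $n/2$ elements, so he wins however he plays.
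\end{proof}

\section{Concluding remarks and open questions}

We have determined the order of the error term in the Client-Waiter degree game for all regular graphs. We have also found the base of the critical maximum degree for hypergraphs with small intersections. For arbitrary hypergraphs our answer is incomplete: Theorem \ref{thm:general} and Proposition \ref{prop:sharp} only place the base between $2^{1/3}$ and $2$.

\begin{question}
Does Waiter win on every $k$-uniform hypergraph of maximum degree at most $(2-\varepsilon)^k$, once $k$ is large enough in terms of $\varepsilon$?
\end{question}

Our strategies depend on Waiter choosing where the next round takes place, since this lets him postpone an element for which he has no suitable partner. Breaker cannot do this, and our proofs do not apply to Maker-Breaker games.

\begin{question}
Can Breaker hold Maker's maximum degree to $\frac d2+O(\sqrt d)$ on every $d$-regular graph?
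\end{question}

Finally, we have considered only unbiased games. With bias $q$, Waiter offers $q+1$ elements in each round, and Client keeps one.

\begin{question}
How small can Waiter keep the maximum degree of Client's graph on a $d$-regular graph, when the bias $q$ grows with $d$?
\end{question}

\end{document}
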